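# Continuous route to the supersolid annular stripe phase in a spin-orbital-angular-momentum-coupled spin-1 Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states and soft collective modes of a trapped antiferromagnetic spin-1 condensate with spin-orbital-angular-momentum (SOAM) coupling, at weak Raman coupling and without a variational ansatz. A recent numerical study reported a direct first-order transition from the zero angular momentum phase to the annular stripe phase in this regime, with a closing double roton gap. We prove that, for the parameters of that study, no such transition occurs at sufficiently small coupling. The vortex necklace phase always intervenes. It is bounded by two second-order transitions, and its width grows as the fourth power of the coupling. For a general axisymmetric trap and beam profile, the order of the transition is fixed by the sign of one explicit coefficient, for which we give a simple positivity criterion. We also obtain the soft Bogoliubov frequencies of all three phases, including an amplitude mode of the necklace phase.

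## I. INTRODUCTION

Raman transitions driven by Laguerre-Gaussian beams couple the spin of an atom to its orbital angular momentum [1]. This SOAM coupling has been realized in Bose-Einstein condensates (BECs) [2]. It can support a supersolid annular stripe (AS) phase, which breaks gauge and rotational symmetry together.

Banger, Rajat, and Gautam [3] studied a harmonically trapped sodium spin-1 BEC with angular momentum transfer $l=4$. In the plane of Raman coupling $\Omega_0$ and quadratic Zeeman field $q$, they found a zero angular momentum (ZAM) phase, the AS phase, and a vortex necklace (VN) phase. For $\Omega_0<3.5$ they reported a direct first-order ZAM-AS transition at which a double roton mode softens to zero. The VN phase appeared only beyond a tricritical point at $\Omega_0=3.5$.

Related systems suggest another possibility. In the uniform spin-orbit-coupled spin-1 gas, Martone *et al.* [4] and Yu [5] minimized the energy numerically over superpositions of plane waves. They found a narrow second stripe phase between the zero-momentum and stripe phases, and Yu noted that it tends to a tilted polar state at zero coupling. Chen, Pu, and Zhang [6] found a similar three-mode state in a weakly interacting SOAM-coupled BEC at a fixed coupling. These calculations do not decide the case of Ref. [3], where the cloud is inhomogeneous and interactions strongly deform it.

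In this work we decide that case at weak coupling. We reduce the full Gross-Pitaevskii (GP) problem exactly to a function of the nematic director [7] and expand it to fourth order in the coupling. The reduction is the standard Lyapunov-Schmidt method, and the resulting Landau function is familiar from spin-reorientation transitions [8]. An expansion in the Raman coupling was developed for the uniform spin-1/2 stripe phase in Ref. [9]. What is new here is the global control of the trapped ground state, the formula and lower bound for the quartic coefficient, and the soft spectrum.

Section II gives the Hamiltonian and its symmetries. Section III derives the phase diagram, Sec. IV treats the excitations, and Sec. V concludes. The technical steps are in three appendices.

## II. SINGLE-PARTICLE HAMILTONIAN

In dimensionless units the quasi-two-dimensional Hamiltonian is

$$
H_0=-\tfrac12\nabla^2+V(r)+\varepsilon\, b(r)\,\mathbf n\cdot\mathbf S+qS_z^2,\qquad \mathbf n=(\cos l\phi,-\sin l\phi,0), \tag{1}
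$$

with integer $l\ge1$. The trap $V\ge0$ is continuous and tends to infinity. The profile $b\ge0$ is not identically zero, and $(1+r^2)b$ is bounded. The model of Ref. [3] has $V=r^2/2$, $\varepsilon=\Omega_0$, and $b=e^{l/2}(r/w)^le^{-2r^2/w^2}$, with $l=4$ and $w=5$.

We use Cartesian components $\Psi=(\psi_x,\psi_y,\psi_z)$, with $\psi_{\pm1}=\mp(\psi_x\mp i\psi_y)/\sqrt2$ and $\psi_0=\psi_z$. Then $S_z^2=\mathrm{diag}(1,1,0)$, and the density and spin density are

$$
\rho=|\Psi|^2,\qquad \mathbf F=2\,\mathrm{Re}\Psi\times\mathrm{Im}\Psi .
$$

The Hamiltonian and the contact interactions are invariant under

$$
\begin{aligned}
(U_\gamma\Psi)(r,\phi)&=R_z(-l\gamma)\,\Psi(r,\phi-\gamma),\\
(M\Psi)(r,\phi)&=\mathrm{diag}(1,-1,1)\,\Psi(r,\pi/l-\phi),\\
\Theta\Psi&=\mathrm{diag}(-1,-1,1)\,\Psi^*,
\end{aligned} \tag{2}
$$

where $R_z$ is a rotation about $\hat{\mathbf z}$. The generator of $U_\gamma$ is $\hat L_z-lS_z$, with eigenvalues $l_z$. The map $\Theta$ reverses $F_z$. Complex conjugation alone is equivalent to $\varepsilon\to-\varepsilon$.

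We distinguish the phases of Ref. [3] by their symmetry:

- A ZAM state has $l_z=0$.
- An AS state contains only odd multiples of $l$ in $l_z$, and has $F_z\equiv0$.
- A VN state mixes $l_z=0$ with $l_z=\pm l$, and has lobes of alternating $F_z$.

## III. INTERACTING CONDENSATE AT WEAK RAMAN COUPLING

Ground states minimize

$$
E[\Psi]=\int\Big(\Psi^\dagger H_0\Psi+\frac{c_0}{2}\rho^2+\frac{c_2}{2}\mathbf F^2\Big),\qquad \int\rho=1, \tag{3}
$$

with $c_0,c_2>0$. All integrals are over the plane, and $\langle\Phi,\Phi'\rangle=\mathrm{Re}\int\Phi^\dagger\Phi'$.

Let $f(r)>0$ be the normalized ground state of the scalar GP problem with trap $V$ and coupling $c_0$. Denote its energy by $E_0$ and its chemical potential by $\mu$. The operator

$$
L=-\tfrac12\nabla^2+V+c_0f^2-\mu
$$

is nonnegative, has discrete spectrum, and has kernel spanned by $f$. We write $L^{-1}$ for its inverse on $f^\perp$, extended by zero on $f$. On the angular harmonic $e^{im\phi}$ it acts as $L_m=L_0+m^2/2r^2\ge m^2/2r^2$. Equation (3) becomes

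$$
E-E_0=\langle\Psi,L\Psi\rangle+\int\Big[\frac{c_0}{2}(\rho-f^2)^2+\frac{c_2}{2}\mathbf F^2+\varepsilon b\,\mathbf n\cdot\mathbf F+q(|\psi_x|^2+|\psi_y|^2)\Big]. \tag{4}
$$

At $\varepsilon=q=0$ the ground states are therefore exactly the polar states $e^{i\alpha}f\mathbf d$, where the director $\mathbf d$ is any real unit vector.

The linear response to the beams is described by a radial function $g$ and a susceptibility $\chi$:

$$
(L_l+2c_2f^2)\,g=bf,\qquad \chi=\int bfg>0. \tag{5}
$$

A large multiple of $f$ is a supersolution of this equation because $r^2b$ is bounded. The maximum principle thus gives $0\le g\le \mathrm{const}\cdot f$.

*Reduced energy:* Appendix A constructs, for small $\varepsilon$ and $q$, a state $\Psi_{\mathbf d}$ for each director. The ground states are exactly those $e^{i\alpha}\Psi_{\mathbf d}$ that minimize $\mathcal E=E[\Psi_{\mathbf d}]$. By symmetry we may take $\mathbf d=(\sin\theta,0,\cos\theta)$, and $\mathcal E$ is analytic in $\varepsilon^2$, $q$, and

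$$
\sigma=\sin^2\theta\in[0,1].
$$

Appendix B gives

$$
\mathcal E=E_0+q\sigma-\chi\varepsilon^2\Big(1-\frac\sigma2\Big)+\varepsilon^2q\|g\|^2\Big(1-2\sigma+\frac{\sigma^2}{2}\Big)+\varepsilon^4P(\sigma)+O\big(\varepsilon^2(\varepsilon^2+|q|)^2\big), \tag{6}
$$

where $P$ is a quadratic polynomial. By analyticity, the expansion may be differentiated.

At $q=-\chi\varepsilon^2/2$ the leading dependence on $\sigma$ cancels. The nature of the transition is then decided by the coefficient of $\varepsilon^4\sigma^2$, which is $K=P''/2-\chi\|g\|^2/4$. Define

$$
\kappa=\frac{c_2}{c_0},\qquad k=4\kappa(1+\kappa),\qquad u=\frac{g^2}{f}\cos^2l\phi,\qquad j=bg\cos^2l\phi,\qquad Z=u+2L^{-1}j .
$$

Appendix B shows that

$$
K=\min_{y\perp f}\Big\{\frac14\langle y-Z,L(y-Z)\rangle+\frac{c_0}{2}\|f(y+2\kappa u)\|^2\Big\}-\frac{3c_0k}{16}\int g^4, \tag{7}
$$

where the minimum is over real functions $y$.

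*Ground-state phases:* Suppose $K\neq0$. There is then an $\varepsilon_*>0$ such that the following holds for $0<\varepsilon<\varepsilon_*$ and all $q$. There are two fields

$$
q_{1,2}=-\frac{\chi\varepsilon^2}{2}+O(\varepsilon^4),\qquad q_1-q_2=2K\varepsilon^4+O(\varepsilon^6), \tag{8}
$$

with these properties.

(a) If $K>0$, the ground state is unique up to a phase and $U_\gamma$. It is ZAM for $q\ge q_1$, VN for $q_2<q<q_1$, and AS for $q\le q_2$. Both transitions are of second order, and between them

$$
\sigma=\frac{q_1-q}{q_1-q_2}\,[1+O(\varepsilon^2)]. \tag{9}
$$

(b) If $K<0$, there is a single first-order ZAM-AS transition, at $q_*=(q_1+q_2)/2+O(\varepsilon^6)$.

To prove this, let primes denote $\partial_\sigma$ and first take $|q|$ small. Equation (6) gives $\partial_q\mathcal E'=1+O(\varepsilon^2)$. Hence $\mathcal E'=0$ has a unique solution $q=Q(\sigma)=-\chi\varepsilon^2/2+O(\varepsilon^4)$, and

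$$
\mathcal E'=[q-Q(\sigma)][1+O(\varepsilon^2)],\qquad Q'=-\frac{\mathcal E''}{\partial_q\mathcal E'}=-2K\varepsilon^4+O(\varepsilon^6). \tag{10}
$$

Setting $q_1=Q(0)$ and $q_2=Q(1)$ gives Eq. (8).

If $K>0$, then $Q$ decreases. The minimizer is $\sigma=0$ for $q\ge q_1$, is $\sigma=1$ for $q\le q_2$, and is the solution of $Q(\sigma)=q$ in between. This gives Eq. (9). The first $q$ derivative of the ground-state energy is $\sigma+O(\varepsilon^2)$ and is continuous. The second derivative is $O(\varepsilon^2)$ outside the window and $-[1+O(\varepsilon^2)]/2K\varepsilon^4$ inside it, so it jumps at both ends.

If $K<0$, then $Q$ increases and every interior critical point is a maximum. The difference $\mathcal E(1)-\mathcal E(0)$ increases with $q$, and integrating Eq. (10) locates its zero at $q_*$. Values of $|q|$ that are not small are covered in Appendix A.

It remains to identify the states. The construction respects the symmetries (2). Thus $\Psi_{\hat{\mathbf z}}$ is invariant under every $U_\gamma$ and is a ZAM state. The state $\Psi_{\hat{\mathbf x}}$ is invariant under $-U_{\pi/l}$ and $-\Theta$ and is an AS state. For $q=O(\varepsilon^2)$, Appendix B gives $\Psi_{\mathbf d}=f\mathbf d-i\varepsilon g\,\mathbf n\times\mathbf d+O(\varepsilon^2)$, so that

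$$
\begin{aligned}
\psi_{\pm1}&=\mp\tfrac1{\sqrt2}\big(f\sin\theta\pm\varepsilon g\cos\theta\,e^{\pm il\phi}\big)+O(\varepsilon^2),\\
F_z&=\varepsilon fg\sin2\theta\cos l\phi+O(\varepsilon^2).
\end{aligned} \tag{11}
$$

The tilted states therefore have the VN symmetry and texture. For $\sigma>0$ the density also has a nonzero $\cos2l\phi$ modulation of order $\varepsilon^2\sigma$ (Appendix B).

Equation (11) also locates the necklace. Put $\tan\theta=\varepsilon\tau$ with fixed $\tau>0$. By elliptic regularity, the errors in $\psi_{\pm1}$ are locally $O(\varepsilon^2)$ in $C^1$. Each of these components then has $l$ simple vortices near every circle on which $g/f=\tau$ and $d(g/f)/dr\neq0$. Thus the central $l$-fold vortex of the ZAM state opens into a necklace just below $q_1$. At larger tilt the necklace leaves the cloud, with no further transition until $q_2$.

*Sign of the quartic coefficient:* The two terms in braces in Eq. (7) are nonnegative and diagonal in angular harmonics. We may therefore bound them from below by keeping only the $\cos2l\phi$ harmonic. Denote its radial coefficients in $y$, $u$, and $Z$ by $\bar y$, $\bar u$, and $\bar Z$. The maximum principle gives

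$$
\bar u=\frac{g^2}{2f},\qquad \bar Z=\bar u+L_{2l}^{-1}(bg)\ge\bar u .
$$

Since $L_{2l}\ge2l^2/r^2$, the braces are at least

$$
\frac12\int\Big[\frac{l^2}{2r^2}(\bar y-\bar Z)^2+\frac{c_0f^2}{2}(\bar y+2\kappa\bar u)^2\Big]\ge\frac{c_0}{4}\int\frac{f^2(\bar Z+2\kappa\bar u)^2}{1+\Lambda(r)},\qquad \Lambda(r)=\frac{c_0r^2f^2}{l^2}.
$$

The last step is a pointwise minimization over $\bar y$. Using $\bar Z\ge\bar u$ and $(1+2\kappa)^2=1+k$, we obtain

$$
K\ge\frac{c_0}{16}\int g^4\Big[\frac{1+k}{1+\Lambda(r)}-3k\Big]. \tag{12}
$$

Consequently, **for every beam profile, $K>0$ whenever**

$$
4\kappa(1+\kappa)\,(2+3\Lambda_{\max})<1,\qquad \Lambda_{\max}=\max_r\Lambda(r). \tag{13}
$$

For the harmonic trap, $\Lambda_{\max}$ can be bounded without solving for $f$. At the maximum of $rf$ one has $\nabla^2f\le f/r^2$. The scalar GP equation then gives, at that point,

$$
c_0r^2f^2\le\mu r^2-\frac{r^4}{2}+\frac12\le\frac{\mu^2+1}{2}.
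$$

The two-dimensional virial theorem reads $E_{\rm kin}+E_{\rm int}=E_{\rm trap}$. It implies $E_{\rm int}\le E_0/2$, so $\mu=E_0+E_{\rm int}\le3E_0/2$. A Gaussian trial function gives $E_0^2\le1+c_0/2\pi$. Therefore

$$
l^2\Lambda_{\max}\le\frac{13}{8}+\frac{9c_0}{16\pi}. \tag{14}
$$

The calculations of Ref. [3] use $c_0=42.57$, $c_2=1.33$, and $l=4$. For these values $0.128<k<0.129$ and $\Lambda_{\max}<0.58$. The left side of Eq. (13) is below $0.49$, and Eq. (12) gives

$$
K\ge\frac{c_0}{50}\int g^4>0. \tag{15}
$$

**Case (a) therefore applies to the system of Ref. [3]: the VN phase separates the ZAM and AS phases down to zero coupling.** At the same ratio $c_2/c_0$ and $l=4$, the criterion holds for every $c_0\le160$. In particular, it survives halving both couplings, which is how they enter the GP equation printed in Ref. [3].

Some condition like Eq. (13) is needed. The same derivation applies to a ring of radius $R$ with constant $b$ and $f=1$, where $c_0$ and $c_2$ now denote interaction energies. With $E_l=l^2/2R^2$ one has $\bar Z=\bar u(3E_l+2c_2)/2E_l$, and Eq. (7) becomes

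$$
K=g^4\Big[\frac{(3E_l-2c_2)^2}{32E_l}-\frac{9E_l^2}{16(c_0+2E_l)}\Big]. \tag{16}
$$

This vanishes at $c_0=c_2=0$, as it must for a linear problem. It is negative near $2c_2=3E_l$, so case (b) also occurs.

## IV. COLLECTIVE EXCITATIONS

We linearize the GP equation about the ground state to obtain the Bogoliubov-de Gennes (BdG) spectrum. Appendix C shows that, apart from the gauge mode, exactly two frequencies tend to zero with $\varepsilon$ and $q$. All others remain above a fixed positive value. The two soft modes are oscillations of the director, with moment of inertia

$$
I=\langle f,(L+2c_2f^2)^{-1}f\rangle .
$$

Their frequencies are

$$
\omega_1^2\simeq\frac{(1-2\sigma)\mathcal E'+2\sigma(1-\sigma)\mathcal E''}{I},\qquad \omega_2^2\simeq\frac{(1-\sigma)\mathcal E'}{I}. \tag{17}
$$

Here and below, $\simeq$ means equality up to a factor $1+O(\varepsilon+|q|)$, so the zeros are exact. For $K>0$, Eqs. (8)-(10) give

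$$
\begin{array}{lll}
\text{ZAM:}&\omega_1^2=\omega_2^2\simeq\dfrac{q-q_1}{I},&\\[3mm]
\text{VN:}&\omega_1^2\simeq\dfrac{2(q_1-q)(q-q_2)}{I\,(q_1-q_2)},&\omega_2=0,\\[3mm]
\text{AS:}&\omega_1^2\simeq\dfrac{q_2-q}{I},&\omega_2=0.
\end{array} \tag{18}
$$

In the ZAM phase the soft modes carry angular momentum $l_q=\pm l$. They are degenerate because $M$ reverses $l_q$. They form the double roton of Ref. [3], whose gap closes as $\sqrt{q-q_1}$.

In the VN phase one member of the pair becomes the Goldstone mode of the broken rotation. The other becomes an amplitude mode, in which the tilt angle oscillates. Its frequency traces a semi-ellipse across the window, with maximum $\varepsilon^2\sqrt{K/I}$ to leading order. Since $\langle S_z^2\rangle=\sigma+O(\varepsilon^2)$, this mode can be driven by modulating $q$ and detected in the spin populations. It vanishes again at $q_2$ and reopens in the AS phase.

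For $K<0$, Eqs. (8), (10), and (17) give instead a roton gap

$$
\omega\simeq\varepsilon^2\sqrt{|K|/I}>0 \tag{19}
$$

at the first-order point. At weak coupling and $K\ne0$, the roton gap therefore closes at the boundary of the ZAM phase if and only if the transition is continuous.

These results suggest a reading of the data in Ref. [3]. Across a window of width $2K\varepsilon^4$, the slope $\partial E/\partial q$ changes by nearly one. On a coarser grid in $q$, this looks like a jump that coincides with the closing of the roton gap. At $\Omega_0=5$, Ref. [3] reports $q_1\approx-0.1$ and $q_2\approx-0.26$. Scaling these with the powers in Eq. (8) gives $q_1\approx-0.016$ and a window of about $0.004$ at $\Omega_0=2$. The first number agrees with the reported roton closing at that coupling. This comparison is an extrapolation and is not part of the proof.

## V. SUMMARY AND CONCLUSIONS

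We obtained the weak-coupling GP phase diagram of an antiferromagnetic SOAM-coupled spin-1 BEC in a general axisymmetric trap, for all quadratic Zeeman fields. The sign of $K$ in Eq. (7) decides between a direct first-order transition and two continuous ones. For the sodium parameters of Ref. [3], $K$ is positive. The reported first-order line is therefore replaced, at small coupling, by a VN region of width $2K\Omega_0^4$. The soft spectrum throughout this sequence is given by Eq. (18).

We have not computed the threshold $\varepsilon_*$. Our proof excludes a first-order line reaching zero coupling, but it does not exclude a detached first-order segment at intermediate coupling. A fine scan in $q$ just below the roton closing would test that possibility.

## APPENDIX A: REDUCTION TO THE DIRECTOR

Let $X$ be the space of $H^1$ spinors with $\int V\rho<\infty$. It embeds compactly in $L^2$ and $L^4$. Hence $E$ is a continuous polynomial on $X$ and has minimizers. The last two terms of Eq. (4) are bounded by $\varepsilon\sup b+|q|$. As $\varepsilon,q\to0$, all minimizers therefore approach the set $\{e^{i\alpha}f\mathbf d\}$ in $X$.

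For $\Psi$ near this set, put $\boldsymbol\zeta=\int f\Psi$ and choose the global phase so that $\boldsymbol\zeta\cdot\boldsymbol\zeta>0$. The real and imaginary parts of $\boldsymbol\zeta$ are then orthogonal. Let $\mathbf d$ be the direction of the real part. Up to an overall sign, this gives the unique representation

$$
\Psi=\sqrt{1-\|\eta\|^2}\,f\mathbf d+\eta,\qquad \int f\,\mathrm{Re}\,\eta=0,\qquad \mathbf d\cdot\!\int f\,\mathrm{Im}\,\eta=0. \tag{A1}
$$

We call the states (A1) with fixed $\mathbf d$ a slice.

At $\varepsilon=q=0$, the part of Eq. (4) quadratic in $\eta=\mathbf a+i\mathbf w$ is

$$
\langle\mathbf a,L\mathbf a\rangle+\langle\mathbf w,L\mathbf w\rangle+2c_0\!\int f^2(\mathbf a\cdot\mathbf d)^2+2c_2\!\int f^2|\mathbf d\times\mathbf w|^2. \tag{A2}
$$

The constraints (A1) exclude all its zero modes. By the compact embedding, it is coercive in $X$ on the slice, uniformly in $\mathbf d$.

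For small $\varepsilon$ and $q$, the energy is thus strictly convex in $\eta$ on a fixed ball. The analytic implicit function theorem gives a unique minimizer $\Psi_{\mathbf d}$ in that ball, analytic in $(\mathbf d,\varepsilon,q)$. Every ground state lies in such a ball after a change of phase, so it equals some $\Psi_{\mathbf d}$. This proves the stated correspondence with the minima of $\mathcal E$.

Each map in Eq. (2), and also $\Psi\to-\Psi$, sends slices to slices. By uniqueness it sends $\Psi_{\mathbf d}$ to the state with the transformed director. Hence $\mathcal E$ is an even, $\pi$-periodic analytic function of $\theta$, and so is analytic in $\sigma$ on $[0,1]$. Complex conjugation preserves each slice. It follows that $\mathcal E$ and $\mathrm{Re}\Psi_{\mathbf d}$ are even in $\varepsilon$, while $\mathrm{Im}\Psi_{\mathbf d}$ is odd.

At $\varepsilon=0$, the constraints (A1) remove the part of the Zeeman energy linear in $\eta$. Then $\Psi_{\mathbf d}=f\mathbf d$ and $\mathcal E=E_0+q\sigma$ exactly.

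Now fix a small $q_0>0$ such that the analysis above holds for $|q|\le q_0$.

For $q\ge q_0$, Eq. (4) shows that as $\varepsilon\to0$ the minimizers approach $f\hat{\mathbf z}$ up to a phase, uniformly in $q$. Use the first formula in (A1) with $\mathbf d=\hat{\mathbf z}$ and the sole constraint $\int f\eta_z=0$. The Zeeman term is $q(\|\eta_x\|^2+\|\eta_y\|^2)$. Its part proportional to $q_0$ lifts the remaining zero modes of (A2), and the rest is convex. The energy is therefore strictly convex on a ball independent of $q$. Its unique minimizer is invariant under $U_\gamma$ and is a ZAM state.

For $q\le-q_0$, the Zeeman term is $q+|q|\|\psi_z\|^2$. A phase and a rotation $U_\gamma$ bring any minimizer near $f\hat{\mathbf x}$, with $\int f\eta_x=0$ and $\mathrm{Re}\int f\eta_y=0$. The same convexity argument gives uniqueness. The minimizer is then invariant under $-U_{\pi/l}$ and $-\Theta$ and is an AS state.

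## APPENDIX B: EXPANSION TO FOURTH ORDER

Put $q=\varepsilon^2p$ with $p$ arbitrary. By the parities found in Appendix A,

$$
\Psi_{\mathbf d}=f\mathbf d+i\varepsilon\mathbf w+\varepsilon^2\mathbf a+i\varepsilon^3\mathbf w_3+O(\varepsilon^4),
$$

with real coefficients. Write $C=\cos l\phi$, $S=\sin l\phi$, and $m=|\mathbf n\times\mathbf d|^2=1-\sigma C^2$.

The $\varepsilon^2$ term of Eq. (4) is

$$
p\sigma+\langle\mathbf w,L\mathbf w\rangle+2c_2\!\int f^2|\mathbf d\times\mathbf w|^2+2\!\int bf\,\mathbf w\cdot(\mathbf n\times\mathbf d).
$$

Its minimizer is $\mathbf w=-g\,\mathbf n\times\mathbf d$, and its minimum is $p\sigma-\chi(1-\sigma/2)$. Because $\mathbf w$ is stationary, $\mathbf w_3$ drops out at order $\varepsilon^4$.

Decompose $\mathbf a=a\mathbf d+a_1\mathbf e_1+a_2\mathbf e_2$, where $\mathbf e_1=(\cos\theta,0,-\sin\theta)$ and $\mathbf e_2=\hat{\mathbf y}$. The slice and the normalization require

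$$
a_1,a_2\perp f,\qquad \int(2fa+g^2m)=0. \tag{B1}
$$

We need the identities

$$
\begin{aligned}
(\mathbf d\times\mathbf w)\cdot(\mathbf a\times\mathbf w)&=a\,g^2m,\\
\mathbf n\cdot(\mathbf a\times\mathbf w)&=-g\,\big(ma-\sin\theta\cos\theta\,C^2a_1+\sin\theta\,CS\,a_2\big),\\
w_x^2+w_y^2&=(1-\sigma)g^2 .
\end{aligned}
$$

With Eq. (B1), the Zeeman contribution at order $\varepsilon^4$ is

$$
p\|g\|^2\big[(1-\sigma)-\sigma(1-\sigma/2)\big]=p\|g\|^2(1-2\sigma+\sigma^2/2).
$$

The other terms decouple in $a_1$, $a_2$, and $a$. Write $\Gamma(v)=\langle v,L^{-1}v\rangle$. Minimizing each part gives

$$
P(\sigma)=-\sigma(1-\sigma)\Gamma(j)-\sigma\,\Gamma(bgCS)+\mathcal L[m],
$$

where

$$
\mathcal L[m]=\min_a\Big\{\langle a,La\rangle+\frac{c_0}{2}\int(2fa+g^2m)^2+\int(4c_2fg^2-2bg)\,m\,a\Big\}
$$

and $a$ obeys Eq. (B1). This proves Eq. (6). The form of its remainder follows from analyticity and the exact value at $\varepsilon=0$.

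The functional $\mathcal L$ is a quadratic form in $m$. Thus $P$ is quadratic in $\sigma$, and

$$
K=\Gamma(j)+\mathcal L[C^2]-\tfrac14\chi\|g\|^2 .
$$

In $\mathcal L[C^2]$ substitute $y=2a+u$. This is allowed because $g/f$ is bounded, so $u$ has finite energy. The constraint becomes $y\perp f$, and

$$
\mathcal L[C^2]=\min_{y\perp f}\Big\{\frac14\langle y-u,L(y-u)\rangle-\langle j,y-u\rangle+\int f^2\Big[\frac{c_0}{2}y^2+2c_2u(y-u)\Big]\Big\}.
$$

We have $LL^{-1}j=j-\langle f,j\rangle f$ and $\langle f,j\rangle\langle f,u\rangle=\chi\|g\|^2/4$. Completing the square gives

$$
\frac14\langle y-u,L(y-u)\rangle-\langle j,y-u\rangle+\Gamma(j)-\frac14\chi\|g\|^2=\frac14\langle y-Z,L(y-Z)\rangle .
$$

The square bracket in $\mathcal L[C^2]$ equals $\tfrac12c_0[(y+2\kappa u)^2-ku^2]$, and $\|fu\|^2=\tfrac38\int g^4$. Equation (7) follows.

Finally, the minimizing $a$ is linear in $m$. The $\varepsilon^2$ correction to the density is therefore a radial function minus $\sigma fy$, where $y$ is the minimizer in Eq. (7). By Eq. (5), its $\cos2l\phi$ coefficient obeys

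$$
(L_{2l}+2c_0f^2)\,\bar y=L_{2l}\bar u+h\,L_lg,\qquad h=g/f .
$$

The right side has a positive scalar product with $\bar u=fh^2/2$. Indeed $L_{2l}>0$, and

$$
\langle fh^3,L_l(fh)\rangle=\int f^2\Big(\frac32h^2|\nabla h|^2+\frac{l^2h^4}{2r^2}\Big)>0 .
$$

Hence $\bar y\neq0$, and the density is modulated whenever $\sigma>0$.

## APPENDIX C: SOFT MODES OF THE BDG EQUATIONS

Let $\Psi_{\mathbf d}$ be a ground state and put $\delta=\varepsilon+|q|$. Let $Y$ be the complex orthogonal complement of $\Psi_{\mathbf d}$, regarded as a real Hilbert space, and let $J$ denote multiplication by $i$ on it. Let $A$ be the self-adjoint operator whose quadratic form is the second-order term of the energy on normalized states modulo phase. After the gauge mode is removed, the BdG problem in the complexification of $Y$ is

$$
A\xi=\lambda J\xi,\qquad \lambda^2=-\omega^2 .
$$

At $\delta=0$ the form of $A$ is (A2). Its kernel in $Y$ is spanned by $f\mathbf e_1$ and $f\mathbf e_2$, and the rest of its spectrum is separated from zero. The reflection $M$ commutes with $A$ and $J$. The vector $f\mathbf e_1$ is even under $M$, and $f\mathbf e_2$ is odd. For small $\delta$, each parity sector $s=1,2$ therefore contains exactly one small eigenvalue $\alpha_s=O(\delta)$ of $A$, with unit eigenvector $v_s=f\mathbf e_s+O(\delta)$.

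To find $\alpha_s$, move $\mathbf d$ along the great circle with tangent $\mathbf e_s$. Let $\tau_s=f\mathbf e_s+O(\delta)$ be the derivative of $\Psi_{\mathbf d}$ projected onto $Y$, and let $\mathcal E_{ss}$ be the second derivative of $\mathcal E$. Then $\langle\tau_s,A\tau_s\rangle=\mathcal E_{ss}/2$.

Differentiating the stationarity condition on the slice shows that $A\tau_s$ is orthogonal to the slice. In each sector the normal to the slice is one-dimensional, spanned by some $\nu_s=f\mathbf e_s+O(\delta)$. Hence $A\tau_s=\mathcal E_{ss}\nu_s/2\langle\nu_s,\tau_s\rangle$. Taking the scalar product with $v_s$ gives

$$
\alpha_s=\tfrac12\mathcal E_{ss}\,[1+O(\delta)]. \tag{C1}
$$

Since $\sigma=1-d_z^2$, the chain rule gives

$$
\mathcal E_{11}=2(1-2\sigma)\mathcal E'+4\sigma(1-\sigma)\mathcal E'',\qquad \mathcal E_{22}=2(1-\sigma)\mathcal E'. \tag{C2}
$$

Let $A_\perp$ and $J_\perp$ be the compressions to the complement of $v_s$ within its sector. The operator $A_\perp-\lambda J_\perp$ is invertible on a disk $|\lambda|<\lambda_0$ independent of $\delta$. Any solution in this disk can thus be normalized as $\xi=v_s+\xi_\perp$. Because $Jv_s\perp v_s$, we find $\xi_\perp=\lambda(A_\perp-\lambda J_\perp)^{-1}Jv_s$, and the remaining equation is

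$$
\alpha_s=-\lambda^2\,\big\langle Jv_s,(A_\perp-\lambda J_\perp)^{-1}Jv_s\big\rangle . \tag{C3}
$$

The matrix element is analytic in $\lambda$. It is also even, because $A_\perp$ is symmetric and $J_\perp$ is antisymmetric. At $\delta=0$, $A$ acts as $L+2c_2f^2$ on imaginary perturbations transverse to $\mathbf d$, such as $Jf\mathbf e_s$. The matrix element is therefore $I+O(\delta+|\lambda|^2)$.

After shrinking $\lambda_0$ if necessary, Eq. (C3) has exactly one solution for $\lambda^2$ in the disk, namely $\omega_s^2=(\alpha_s/I)[1+O(\delta)]$. Together with Eqs. (C1) and (C2), this proves Eq. (17) and the count of soft modes.

## REFERENCES

[1] M. DeMarco and H. Pu, Phys. Rev. A **91**, 033630 (2015); K. Sun, C. Qu, and C. Zhang, Phys. Rev. A **91**, 063627 (2015).

[2] H.-R. Chen *et al.*, Phys. Rev. Lett. **121**, 113204 (2018); D. Zhang *et al.*, Phys. Rev. Lett. **122**, 110402 (2019).

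[3] P. Banger, Rajat, and S. Gautam, arXiv:2411.17586.

[4] G. I. Martone, F. V. Pepe, P. Facchi, S. Pascazio, and S. Stringari, Phys. Rev. Lett. **117**, 125301 (2016).

[5] Z.-Q. Yu, Phys. Rev. A **93**, 033648 (2016).

[6] L. Chen, H. Pu, and Y. Zhang, Phys. Rev. A **93**, 013629 (2016).

[7] T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998); T. Ohmi and K. Machida, J. Phys. Soc. Jpn. **67**, 1822 (1998).

[8] H. Horner and C. M. Varma, Phys. Rev. Lett. **20**, 845 (1968).

[9] G. I. Martone and S. Stringari, SciPost Phys. **11**, 092 (2021).
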